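# First-order equivariant deformations of stable curves for an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a stable curve $C$ in characteristic $p$. We determine the dimension of $\mathrm{Ext}^1_G(\Omega_C,\mathcal O_C)$, and its image in the deformation space of the nodes, with no hypothesis on $G$ or $C$. A wild inertia group of order $p^n$ enters through $n$ integers and $n$ additive characters. We give sharp bounds for the integers, and closed formulas for cyclic and elementary abelian groups. We also prove that the ramification filtration does not determine the dimension in general, even for abelian groups acting on smooth curves.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$, and let a finite group $G$ act on a stable curve $C/k$. The first-order equivariant deformations of $C$ form the vector space $\mathrm{Ext}^1_G(\Omega_C,\mathcal O_C)$.

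### 1.1. Known results

For smooth $C$, Bertin and Mézard [BM] reduce the problem to the groups $H^1(H,k[[x]]\partial_x)$, where $H$ is an inertia group. They compute these for cyclic $H$. Further results are:

- Cornelissen and Kato [CK] treat ordinary curves, and Köck and Kontogeorgis [KK] treat weakly ramified actions.
- Kontogeorgis [Ko] treats, for $p\ge5$, elementary abelian groups, and their tame extensions when there is one wild break. For general groups he gives bounds.
- Bleher and Wood [BW, Prop. 3.1] show that if $G$ has cyclic Sylow $p$-subgroups, the dimension is determined by the ramification data and the canonical class of $C/G$.

For stable $C$ and a $p$-group $G$, Maugeais [M, Thm. 4.2.9] places the image of $\mathrm{Ext}^1_G$ in the deformation space of the nodes in a left exact sequence. He refers to his thesis for a refinement for certain cyclic stabilizers. His dimension formula [M, Ex. 4.2.11] assumes that $G$ is a cyclic $p$-group and that no branches are exchanged. It also assumes that the action is generically free or that all components have geometric genus at least $2$. Bertin and Maugeais [BMa] study nodes with $p$-group inertia further, and compare local and global obstructions.

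I know of no earlier dimension formula for arbitrary inertia groups, even on smooth curves.

### 1.2. The local theorem

Let $L=k((x))$ with valuation $v$, and put $\mathfrak m^a=x^ak[[x]]$. Write $v_p$ for the $p$-adic valuation on $\mathbb Z$. Let $H\subset\mathrm{Aut}_k\,k[[x]]$ be finite, with wild inertia subgroup $P$. Write $|P|=p^n$ and $t=[H:P]$, and let $d$ be the exponent of the different of $L/L^H$.

For $\sigma\in P$ put $b(\sigma)=v(\sigma x/x-1)$, and let $P_r=\{\sigma:b(\sigma)\ge r\}$. Refine this filtration to a chain
$$P=P^{(0)}\supset\dots\supset P^{(n)}=1$$
with successive indices $p$. Then $b(\sigma)$ has a constant value $b_j$ on $P^{(j)}\setminus P^{(j+1)}$. The $b_j$ are the lower breaks of $P$, with multiplicity. Setting $b_{-1}=0$, the upper breaks $u_j$ of $P$ satisfy
$$p^ju_j=\sum_{i=0}^jp^{j-i}(b_i-b_{i-1})=b_j+\sum_{i<j}(p^{j-i}-p^{j-i-1})b_i.\tag{1}$$

We measure how close an element of given valuation can come to being invariant:
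$$\Delta(f)=\min_{\sigma\in P}v(\sigma f-f),\qquad \mu(m)=\sup_{v(f)=m}\bigl(\Delta(f)-m\bigr).$$
For $0\le j<n$, the number $\mu_j:=\mu(p^j)$ turns out to be finite. Choose $f_j=x^{p^j}+\cdots$ attaining it, and write
$$\sigma f_j/f_j=1+\chi_j(\sigma)x^{\mu_j}+\cdots.$$
Then $\chi_j:P\to k$ is a nonzero homomorphism. Finally put
$$J(a)=\{0\le j<n:\ v_p(a-\mu_j)=j\},\qquad E=\langle\chi_j:j\in J(d)\rangle\subset\mathrm{Hom}(P,k).$$

**Theorem A.** *Let $a\in\mathbb Z$.*

1. *The dimension of $H^1(H,\mathfrak m^a)$ is*
$$h(a):=\sum_{j=0}^{n-1}\#\{m\in t\mathbb Z:\ a-\mu_j\le m<a,\ v_p(m)=j\}.$$
2. *The image of $H^1(P,\mathfrak m^a)$ in $\mathrm{Hom}(P,\mathfrak m^a/\mathfrak m^{a+1})\cong\mathrm{Hom}(P,k)$ has basis $(\chi_j)_{j\in J(a)}$. In particular, $E$ is independent of all choices.*
3. *We have $b_j\le\mu_j\le p^ju_j$, and $\mu_{j}\ge p\mu_{j-1}$ for $j\ge1$. In particular, $\mu_j=p^jb_0$ whenever $b_j=b_0$.*
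4. *If $P$ is cyclic, then $\mu_j=b_j$. Moreover $E=0$ if $p^n\mid 2d+1$, and $E=\mathrm{Hom}(P,k)$ otherwise.*
5. *If $P$ is elementary abelian, then $\mu_j=p^ju_j$. For $\sigma\in P_{b_j}$, let $\psi_j(\sigma)$ be the coefficient of $x^{b_j}$ in $\sigma x/x$, and put $l_j=\#\{i<j:b_i=b_j\}$. In the definition of $E$, one may replace each $\chi_j$ by any homomorphism $P\to k$ extending $\psi_j^{p^{l_j}}$.*

Parts (4) and (5) show that both bounds in (3) are sharp. Part (4) recovers results of Sen [Sen] and Maugeais [M, Thm. 3.1.5].

### 1.3. The global theorem

Let $\tilde C$ be the normalization of $C$, and let $D\subset\tilde C$ be the set of points over nodes. For a component $X$ of $\tilde C$, let $G_X$ be its stabilizer and $I_X\subset G_X$ the subgroup acting trivially on $X$. Put $\mathfrak g_X=H^0(X,T_X)$.

For $s\in X$, let $G_s$ be its stabilizer and $G_s^1$ the kernel of the action of $G_s$ on the tangent line $T_s$. Apply §1.2 to $H_s=G_s/I_X$, whose wild subgroup is $P_s=G_s^1/I_X$. This gives $d_s$, $h_s$ and
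$$E_s\subset\mathrm{Hom}(P_s,k)\subset\mathrm{Hom}(G_s^1,k).$$
Put $a_s=d_s+1$ if $s\in D$, and $a_s=d_s$ otherwise. The homomorphism
$$\gamma_s:G_s^1\to T_s^*,\qquad \gamma_s(\sigma)=\sigma x/x-1\bmod\mathfrak m^2$$
does not depend on the parameter $x$ at $s$.

Write $s,s'$ for the two points over a node $\nu$. The first-order deformation space of the nodes is $N=\bigoplus_\nu T_s\otimes T_{s'}$. Let $\lambda\in N^G$. If $\lambda_\nu\ne0$, then $G_s^1=G_{s'}^1$, and contraction defines
$$\xi_s^\lambda:G_s^1\to T_s,\qquad \xi_s^\lambda(\sigma)=\langle\lambda_\nu,\gamma_{s'}(\sigma)\rangle .$$
If $\lambda_\nu=0$, put $\xi_s^\lambda=0$.

**Theorem B.** *Let any finite group $G$ act on any stable curve $C$. The image $\Lambda$ of $\mathrm{Ext}^1_G(\Omega_C,\mathcal O_C)\to N^G$ consists of those $\lambda$ that satisfy the following for every component $X$.*

- **(a)** *If $\mathrm{Hom}(I_X,\mathfrak g_X)=0$, then $\xi^\lambda_s\in E_s\otimes T_s$ for all $s\in D\cap X$.*
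- **(b)** *Otherwise, there is a homomorphism $\theta:I_X\to\mathfrak g_X$ with the following property. For each $s\in X$ with $s\in D$ or $P_s\ne1$, it extends to a $1$-cocycle $G_s^1\to\mathfrak g_X$, whose evaluation at $s$ is $\xi_s^\lambda$ if $s\in D$.*

*Moreover, summing over $G$-orbits of components and of points of $\tilde C$,*
$$\dim\mathrm{Ext}^1_G(\Omega_C,\mathcal O_C)=\sum_{X}\bigl(3g(X/G_X)-3\bigr)+\sum_{s}\left(\Bigl\lceil\frac{a_s}{|H_s|}\Bigr\rceil+h_s(a_s)\right)+\dim\Lambda.\tag{2}$$

Case (b) occurs only if $g(X)\le1$ and $p$ divides $|I_X|$. It is a finite linear system. In genus $1$, the module $\mathfrak g_X$ is a line on which $G_s^1$ acts trivially. In genus $0$, it is the space of polynomials of degree at most $2$, on which $G_s^1$ acts by translations.

The following is immediate. We regard each $\gamma_s$ as $k$-valued by choosing a basis of $T_s^*$.

**Corollary.** *Suppose case (b) does not occur. Then $\dim\Lambda$ is the number of orbits of nodes whose stabilizer acts trivially on $T_s\otimes T_{s'}$ and for which $\gamma_{s'}\in E_s$ and $\gamma_s\in E_{s'}$. If in addition each $P_s$ is cyclic or elementary abelian, then Theorem A gives every term of (2) in closed form.*

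### 1.4. The ramification filtration is not enough

For general $P$, I do not give a closed expression for $\mu_j$. It is found by finite linear algebra: $\mu_j$ is the largest $r\le p^ju_j$ for which $\mathfrak m^{p^j}/\mathfrak m^{p^j+r}$ has a $P$-invariant generator. The next theorem shows that no expression in terms of the ramification groups exists. In particular, the result of Bleher and Wood does not extend to abelian Sylow subgroups.

**Theorem C.** *Let $P=(\mathbb Z/p^2)^r$ with $p^{r-1}>r$; for example, $r=2$ for odd $p$ and $r=3$ for $p=2$. There are pairs of $P$-Galois covers $X_0,X_1\to\mathbb P^1$ by smooth curves of the same genus $g\ge2$, each ramified at a single point and with identical ramification subgroups, for which*
$$\dim\mathrm{Ext}^1_P(\Omega_{X_0},\mathcal O_{X_0})-\dim\mathrm{Ext}^1_P(\Omega_{X_1},\mathcal O_{X_1})$$
*is arbitrarily large.*

**Sources of ideas.** Section 2 extends Sen's method for cyclic groups [Sen], replacing his explicit products by the extremal elements $f_j$. The pigeonhole step in Lemma 1 is in the spirit of Bhargava's orderings [Bh]. The role of $\gamma_s$ at a node was found by Maugeais [M]. The use of the group ring in Section 5 is inspired by Byott and Elder [BE]. We use standard ramification theory [Se] and equivariant cohomology [Gr].

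## 2. Proof of Theorem A

Put $K=L^P$.

**Lemma 1.** *We have $\mu(m)=\infty$ if $p^n\mid m$, and $\mu(m)=\mu_{v_p(m)}$ otherwise. The inequalities in Theorem A(3) hold.*

*Proof.* Fix $r\ge1$. The $f\in L^*$ with $\sigma f/f\in1+\mathfrak m^r$ for all $\sigma\in P$ form a group containing $K^*$. Hence $\{m:\mu(m)\ge r\}$ is a subgroup of $\mathbb Z$ containing $p^n$. This proves the first assertion. Replacing $f$ by $f^p$ gives $\mu_j\ge p\mu_{j-1}$.

For the lower bound, let $f=\prod_\rho\rho x$, where $\rho$ runs over representatives of $P/P^{(j)}$. If $\sigma\rho=\rho'\tau$ with $\tau\in P^{(j)}$, then
$$\sigma\rho x/\rho'x=\rho'(\tau x/x)\in1+\mathfrak m^{b_j}.$$
Thus $\mu_j\ge b_j$.

For the upper bound, let $f\in k[[x]]$ have valuation $p^j$, with $j<n$. Weierstrass preparation gives
$$f(Z)-f(x)=U(Z)\prod_{l=1}^{p^j}(Z-\alpha_l),\tag{3}$$
where $U$ is a unit of $k[[x,Z]]$ and $\alpha_l\in\bar L$. Choose $\sigma_l\in P$ maximizing $v(\sigma_lx-\alpha_l)$. For every $\sigma\in P$, the ultrametric inequality gives
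$$v(\sigma x-\alpha_l)\le v(\sigma x-\sigma_lx)=1+b(\sigma^{-1}\sigma_l).$$

Let $n_i$ be the number of indices $l$ with $\sigma_l\in\sigma P^{(i)}$. Choosing nested cosets by the pigeonhole principle, we find $\sigma$ with $n_i\le p^{j-i}$ for $i\le j$ and $n_{j+1}=0$. Substituting $Z=\sigma x$ in (3) and using (1), we obtain
$$v(\sigma f-f)\le p^j+\sum_{i=0}^jn_i(b_i-b_{i-1})\le p^j+p^ju_j.\qquad\square$$

Let $f_n=x^{p^n}+\cdots$ be a uniformizer of $K$. For $m\in\mathbb Z$, put $j=\min(v_p(m),n)$ and $F_m=f_j^{m/p^j}$. Every $f\in L$ has a unique expansion $\sum_{m\ge v(f)}c_mF_m$ with $c_m\in k$. If $j=n$, then $F_m\in K$. If $j<n$, then
$$\sigma F_m-F_m=(m/p^j)\,\chi_j(\sigma)\,x^{m+\mu_j}+\cdots.\tag{4}$$
In both cases $\Delta(F_m)=m+\mu(m)$.

**Lemma 2.** *If $f=\sum c_mF_m$, then $\Delta(f)=\min\{m+\mu(m):c_m\neq0\}$.*

*Proof.* Call the minimum $a$; we may assume it is finite. Clearly $\Delta(f)\ge a$. Let $f'$ be the sum of the terms with $m+\mu(m)=a$, so that $\Delta(f-f')>a$. The valuation $m_0$ of $f'$ is one of these indices. By the definition of $\mu$, we get $\Delta(f')\le m_0+\mu(m_0)=a$. Hence $\Delta(f)=a$. $\square$

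**Proof of (1) and (2).** Since $H^1(P,L)=0$, sending $f$ to the cocycle $\sigma\mapsto\sigma f-f$ gives an $H$-equivariant isomorphism
$$\{f\in L:\Delta(f)\ge a\}/(K+\mathfrak m^a)\ \cong\ H^1(P,\mathfrak m^a).$$
By Lemma 2, the left side has as a basis the $F_m$ with
$$m<a\le m+\mu(m)<\infty.\tag{5}$$

Filter it by the valuation. The graded pieces are the $H$-modules $\mathfrak m^m/\mathfrak m^{m+1}$ for $m$ as in (5). Such a piece is the trivial module exactly when $t\mid m$. Since $H/P$ has order prime to $p$, taking its invariants is exact, and $H^1(H,\mathfrak m^a)=H^1(P,\mathfrak m^a)^{H/P}$. This proves (1).

By (4), the class of $F_m$ maps to zero modulo $\mathfrak m^{a+1}$ unless $m+\mu(m)=a$. In that case $j=v_p(m)$ lies in $J(a)$, and the class maps to a nonzero multiple of $\chi_j$. These images are linearly independent by Lemma 2. This proves (2). $\square$

**Proof of (4).** Let $\sigma$ generate $P$, with $n\ge1$. By the Hasse–Arf theorem the $u_j$ are integers, so $b_j\equiv b_{n-1}\pmod{p^{j+1}}$. Therefore
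$$v_p(a-b_j)=j\iff v_p(a-b_{n-1})=j.\tag{6}$$

Put $f'_j=\prod_{0\le l<p^j}\sigma^lx$ for $0\le j\le n$, so that $\sigma f'_j/f'_j=\sigma^{p^j}x/x$. Form elements $F'_m$ from the $f'_j$ as above. Then $F'_m\in K$ if $p^n\mid m$, and otherwise
$$v(\sigma F'_m-F'_m)=m+b_{v_p(m)}.$$
These valuations are pairwise distinct by (6). Expanding any $f$ of valuation $p^j$ in the $F'_m$ therefore gives $v(\sigma f-f)\le p^j+b_j$. So $\mu_j=b_j$.

By (6), the set $J(d)$ is empty exactly when $d\equiv b_{n-1}\pmod{p^n}$. Hilbert's formula for the different and (1) give
$$d+1=p^n(t+u_{n-1})-b_{n-1}.$$
So the condition is $p^n\mid2d+1$. Since $\mathrm{Hom}(P,k)$ is a line, the description of $E$ follows. $\square$

**Proof of (5).** First let $l_j=0$, so that $P^{(j)}=P_{b_j}$. Choose a complement $A$ to $P^{(j)}$ in $P$, and put $f=\prod_{\alpha\in A}\alpha x$. As $f$ is $A$-invariant, the roots in (3) are the $\alpha x$. For $\tau\in P^{(j)}$ we get
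$$\tau f-f=U(\tau x)\,(\tau x-x)\prod_{1\ne\alpha\in A}(\tau x-\alpha x).$$

For $\alpha\neq1$ we have $b(\alpha)<b_j$, so $\tau x-\alpha x$ has the same leading term as $x-\alpha x$. Also $|A\cap P^{(i)}|=p^{j-i}$ for $i\le j$. By (1),
$$\tau f/f=1+c\,\psi_j(\tau)x^{p^ju_j}+\cdots,$$
where $c\ne0$ is independent of $\tau$. Thus $f$ attains the upper bound of Lemma 1.

If $l_j>0$, then $u_j=u_{j-1}$ and $f_{j-1}^p$ attains the upper bound. Hence $\mu_j=p^ju_j$ for all $j$. With these choices, $\chi_j$ restricts on $P_{b_j}$ to a nonzero multiple of $\psi_j^{p^{l_j}}$.

Each $u_j$ is the break of an Artin–Schreier extension, so it is an integer prime to $p$. Hence $J(d)$ contains every index $j<v_p(d)$ and no index $j>v_p(d)$. It is thus an initial segment of $\{0,\dots,n-1\}$.

Finally, $\psi_j$ embeds $P_{b_j}/P_{b_j+1}$ in $k$. By the Moore determinant, any extensions of the $\psi_i^{p^{l_i}}$ with $b_i<b_j$ form a basis of $\mathrm{Hom}(P/P_{b_j},k)$. Two extensions of $\psi_j^{p^{l_j}}$ differ by an element of this space. So the span over an initial segment does not depend on the extensions chosen. $\square$

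## 3. Proof of Theorem B

For $s\in\tilde C$, let $\Theta_s=k[[x]]\partial_x$ be the completed stalk of the tangent sheaf. As in [BM], evaluating derivations on a uniformizer of $k((x))^{H_s}$ gives equivariant isomorphisms
$$\Theta_s\cong\mathfrak m^{d_s},\qquad x\Theta_s\cong\mathfrak m^{d_s+1}.\tag{7}$$

Stability gives $\mathrm{Hom}(\Omega_C,\mathcal O_C)=H^0(\tilde C,T_{\tilde C}(-D))=0$; see [DM, Lemma 1.4]. Hence $\mathrm{Ext}^1_G(\Omega_C,\mathcal O_C)=V^G$, where by Serre duality
$$V=\mathrm{Ext}^1(\Omega_C,\mathcal O_C)=H^0(C,\Omega_C\otimes\omega_C)^*.$$
The torsion sections of $\Omega_C\otimes\omega_C$ form the space $N^*$. The quotient of this sheaf by its torsion is the direct image of $\omega_{\tilde C}^{\otimes 2}(D)$. Dualizing gives the usual sequence
$$0\to W\to V\to N\to0,\qquad W=H^1(\tilde C,T_{\tilde C}(-D)).$$
Thus $\dim V^G=\dim W^G+\dim\Lambda$, and $\Lambda$ is the kernel of the connecting map $\delta:N^G\to H^1(G,W)$.

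### Step 1. The dimension of $W^G$

The space $W^G$ is the sum, over orbits of components, of the spaces $H^1(X,T_X(-D))^{\bar G}$ with $\bar G=G_X/I_X$. Since $H^0(X,T_X(-D))=0$, each of these is the equivariant cohomology group $H^1_{\bar G}(X,T_X(-D))$.

Let $\pi:X\to Y=X/G_X$ be the quotient map. The local-to-global spectral sequence and (7) give
$$0\to H^1(Y,\mathcal L)\to H^1_{\bar G}(X,T_X(-D))\to\bigoplus_{s\in X/G_X}H^1(H_s,\mathfrak m^{a_s})\to0,$$
where
$$\mathcal L=(\pi_*T_X(-D))^{\bar G}=T_Y\Bigl(-\sum_{s\in X/G_X}\lceil a_s/|H_s|\rceil\,\pi(s)\Bigr).$$
As $H^0(Y,\mathcal L)=0$, Riemann–Roch gives
$$\dim H^1(Y,\mathcal L)=3g(Y)-3+\sum\lceil a_s/|H_s|\rceil.$$
Together with Theorem A(1), this proves (2).

### Step 2. The connecting map

Let $\kappa:\bigoplus_{s\in D}T_s\to W$ send a tangent vector $e\in T_s$ to the functional $\varphi\mapsto\mathrm{Res}_s\langle e,\varphi\rangle$ on $H^0(\omega_{\tilde C}^{\otimes2}(D))$. Up to sign, $\kappa$ is the connecting map of
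$$0\to T_{\tilde C}(-D)\to T_{\tilde C}\to T_{\tilde C}|_D\to0.\tag{8}$$

Choose a system $\mathbf x=(x_s)_{s\in D}$ of formal parameters. At a node write $x=x_s$ and $y=x_{s'}$. Let $\eta$ be the generator of $\omega_C$ equal to $dx/x$ on one branch and $-dy/y$ on the other. In $\Omega_C$ we have $y\,dx=-x\,dy$, and this element is killed by $x$ and $y$. So every germ of $\Omega_C\otimes\omega_C$ is uniquely of the form
$$\varphi=\bigl(A_1(x)\,dx-A_2(y)\,dy+c\,y\,dx\bigr)\otimes\eta,\qquad c\in k.$$
Sending $\partial_x\otimes\partial_y$ to the functional $\varphi\mapsto c$ defines a linear section $\ell_{\mathbf x}:N\to V$. It does not depend on the order of the branches.

Now change parameters to
$$x'=\alpha_1(x+\beta_1x^2+\cdots),\qquad y'=\alpha_2(y+\beta_2y^2+\cdots).$$
Then $\eta'=(1+\beta_1x+\beta_2y+\cdots)\eta$. Comparing coefficients of $y\,dx\otimes\eta$ gives
$$c=\alpha_1\alpha_2c'+\beta_2A_1(0)+\beta_1A_2(0).$$
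Here $A_1(0)=\kappa(\partial_x)(\varphi)$ and $A_2(0)=\kappa(\partial_y)(\varphi)$. Also $\partial_x\otimes\partial_y=\alpha_1\alpha_2\,\partial_{x'}\otimes\partial_{y'}$ in $N$. Hence, for $\lambda\in N$,
$$\ell_{\mathbf x'}(\lambda)-\ell_{\mathbf x}(\lambda)=-\kappa\bigl(e(\mathbf x,\mathbf x')\bigr),\qquad e(\mathbf x,\mathbf x')_s=\bigl\langle\lambda_\nu,\ d\log(x'_{s'}/x_{s'})(s')\bigr\rangle .$$

We have $e(\mathbf x,\mathbf x'')=e(\mathbf x,\mathbf x')+e(\mathbf x',\mathbf x'')$. If $\lambda\in N^G$, then $e$ is equivariant and $\sigma\ell_{\mathbf x}(\lambda)=\ell_{\sigma\mathbf x}(\lambda)$. So $\xi(\sigma)=e(\mathbf x,\sigma\mathbf x)$ is a cocycle $G\to\bigoplus_{s\in D}T_s$, and
$$\delta(\lambda)=-\kappa_*[\xi].$$
For $\sigma\in G_s^1$, the $s$-component of $\xi(\sigma)$ is $\xi_s^\lambda(\sigma)$.

### Step 3. When $\kappa_*[\xi]$ vanishes

By Shapiro's lemma we may treat one component $X$ at a time. Write $\Gamma=G_X$ and $I=I_X$, and now let $D$ and $\xi$ denote their parts on $X$.

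The sheaf $T_X(-D)$ has cohomology only in degree $1$. Hence
$$H^2_\Gamma(X,T_X(-D))=H^1\bigl(\Gamma,H^1(X,T_X(-D))\bigr),$$
and the connecting map of (8) in equivariant cohomology is $\pm\kappa_*$. Therefore $\kappa_*[\xi]=0$ if and only if $[\xi]$ lies in the image of
$$H^1_\Gamma(X,T_X)\to H^1(\Gamma,T_X|_D)=\bigoplus_{s\in D/\Gamma}\mathrm{Hom}(G_s^1,T_s)^{G_s}.\tag{9}$$
The equality uses Shapiro's lemma and the fact that $[G_s:G_s^1]$ is prime to $p$.

Let $\mathcal H=R^1\pi_*^\Gamma T_X$. This is a coherent sheaf on $Y$ with completed stalks $H^1(G_s,\Theta_s)$. Since $Y$ is a curve, $H^1_\Gamma(X,T_X)$ surjects onto $H^0(Y,\mathcal H)$. The map (9) factors through this surjection, and is given by evaluating cocycles at $s$.

Inflation and restriction give an exact sequence
$$0\to R^1\pi_*^{\Gamma/I}T_X\to\mathcal H\to\mathrm{Hom}(I,\pi_*T_X)^\Gamma .$$
The first sheaf has finite support. So a global section of the last sheaf lifts to $\mathcal H$ as soon as it lifts in every completed stalk, and these local lifts may be prescribed arbitrarily. Thus a global section of $\mathcal H$ amounts to an element $\theta\in\mathrm{Hom}(I,\mathfrak g_X)^\Gamma$ together with, for each orbit of points, a class in
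$$H^1(G_s,\Theta_s)=H^1(G_s^1,\Theta_s)^{G_s}$$
restricting to $\theta$.

We claim that $\kappa_*[\xi]=0$ is equivalent to the following condition.

> $(*)$ There is a homomorphism $\theta:I\to\mathfrak g_X$ which, for every $s\in X$, extends to a cocycle $\phi_s:G_s^1\to\Theta_s$, whose evaluation at $s$ is $\xi^\lambda_s$ if $s\in D$.

Necessity follows from the description just given. Conversely, assume $(*)$. Then $\theta(\sigma)|_D=\xi(\sigma)$ for $\sigma\in I$. The homomorphism $\xi|_I$ is $\Gamma$-invariant, because it is the restriction of a cocycle on $\Gamma$. The map $\mathfrak g_X\to T_X|_D$ is injective by stability, so $\theta$ is also $\Gamma$-invariant. Averaging $[\phi_s]$ over $G_s/G_s^1$ makes it invariant, and changes neither its restriction to $I$ nor, for $s\in D$, its evaluation at $s$. This proves the claim.

### Step 4. Making $(*)$ explicit

If $s\notin D$ and $P_s=1$, then $G_s^1=I$ and $(*)$ imposes nothing at $s$.

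If $\mathrm{Hom}(I,\mathfrak g_X)=0$, then $\theta=0$ and the $\phi_s$ are cocycles on $P_s$. Outside $D$ we may take $\phi_s=0$. By (7) and Theorem A(2), condition $(*)$ is then condition (a).

Otherwise $g(X)\le1$. In this case there is a decomposition of $G_s^1$-modules
$$\Theta_s=\mathfrak g_X\oplus\Theta',\qquad \Theta'\subset x\Theta_s.$$
In genus $1$, take $\Theta'=x\Theta_s$. In genus $0$, choose a coordinate $w$ with $s=\infty$, so that $G_s^1$ acts by translations of $w$. Then take $\Theta'=w^{-1}k[[w^{-1}]]\partial_w$, as in [CK].

Projecting $\phi_s$ to $\mathfrak g_X$ changes neither its restriction to $I$ nor its evaluation at $s$. So $(*)$ is condition (b). This proves Theorem B. $\square$

## 4. Examples

**Cyclic groups.** If $H=P$ is cyclic, the sum in Theorem A(1) telescopes to
$$\lceil a/p^n\rceil+h(a)=\lfloor(a+d)/p^n\rfloor.$$
For generically free actions, (2) then recovers the formulas of [BM] and [M].

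**A rational component.** Let $G=\mathbb Z/p$ act trivially on $X=\mathbb P^1$. At $m\ge3$ points of $X$, attach $G$-curves of genus at least $2$, each at a fixed point with break $1$. Condition (a) is empty on the attached curves. Condition (b) identifies $\Lambda$ with $H^0(\mathbb P^1,T_{\mathbb P^1})$. So $\dim\Lambda=3$, and a first-order equivariant deformation that smooths one node smooths at least $m-2$ of them.

**A nonabelian group.** Let $p\ge5$ and $q=p^r$. Let $P$ be a Sylow $p$-subgroup of the automorphism group of the Hermitian curve $y^q+y=x^{q+1}$. It has order $q^3$, one ramification point, and quotient $\mathbb P^1$. Its breaks are $b_j=1$ for $j<2r$ and $b_j=q+1$ otherwise, so $d=2q^3+q^2-q-2$. The bounds of Theorem A(3) suffice to compute $h(d)$.

- For $j<2r$ we have $\mu_j=p^j$. The $j$-th term of $h(d)$ is $1$, because the $j$-th base-$p$ digit of $d-1$ is nonzero.
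- For $j\ge2r$ we have $\mu_j\le p^j+q^2/p$. The only possible multiple of $p^j$ in $[d-\mu_j,d)$ is $2q^3$, so the term is $0$.

By (2), the tangent space has dimension $-3+3+2r=2r$.

## 5. Proof of Theorem C

Put $q=p^r$, and identify $P$ with the additive group of the Witt vectors $W_2(\mathbb F_q)$. The group law is
$$(\alpha,\beta)+(\alpha',\beta')=\bigl(\alpha+\alpha',\ \beta+\beta'+S(\alpha,\alpha')\bigr),$$
where $S(U,U')$ is the integral polynomial $\bigl(U^p+U'^p-(U+U')^p\bigr)/p$. We have $p\cdot(\alpha,\beta)=(0,\alpha^p)$. Let $Q=pP$.

Fix a positive integer $b$ prime to $p$. We construct two actions of $P$, indexed by $\epsilon\in\{0,1\}$.

### The construction

Let $M=k((w))$, and let $(\alpha,\beta)$ act by
$$w\mapsto w\,(1+\alpha^{p^\epsilon}w^b)^{-1/b},\qquad\text{so that}\qquad w^{-b}\mapsto w^{-b}+\alpha^{p^\epsilon}.$$
This is a faithful action of $P/Q$ with the single break $b$. Let $z$ be a uniformizer of $M^P$.

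Since $H^2(P/Q,M)=0$, there is a cocycle $c:P\to M$ with $c(0,\beta)=\beta$. For $\epsilon=0$ we take
$$c(\alpha,\beta)=\beta+S(w^{-b},\alpha).$$
This is a cocycle by associativity of Witt addition, and it satisfies
$$v_M(c(\sigma))\ge-(p-1)b\qquad(\epsilon=0).\tag{10}$$
In both cases the cocycle $c^q-c$ vanishes on $Q$. Since $H^1(P/Q,M)=0$, there is $\varphi\in M$ with $c(\sigma)^q-c(\sigma)=\sigma\varphi-\varphi$.

Now let $u$ be an integer prime to $p$, sufficiently large in terms of all the choices made so far for both values of $\epsilon$. Define
$$L=M[y]/(y^q-y-\varphi-z^{-u}),\qquad\sigma y=y+c(\sigma).$$
This extends the action of $P$ to $L$.

### The ramification filtration

Put $B=qu-(q-1)b$. The different of $M/M^P$ has exponent $(q-1)(b+1)$, so $d(z^{-u})/dw$ has valuation $-B-1$. Thus the lowest exponent prime to $p$ in $\varphi+z^{-u}$ is $-B$. Artin–Schreier reduction replaces the terms with exponent divisible by $p$ by terms with exponent at least $-qu/p>-B$.

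The nontrivial characters of $Q$ correspond to the Artin–Schreier classes of $\zeta(\varphi+z^{-u})$, for $\zeta\in\mathbb F_q^*$. All of them therefore have break $B$. Hence $L$ is a field, $L/M$ has the single break $B$, and $v_L(y)=-qu$.

The norm $\mathrm{Nm}:L\to M$ is $P$-equivariant and satisfies
$$v_M(\mathrm{Nm}f)=v_L(f),\qquad \mathrm{Nm}f\in f^q(1+\mathfrak m_L^B).$$
For $f,f'\in\mathfrak m_L^a$, it follows that $\mathrm{Nm}(f+f')-\mathrm{Nm}f-\mathrm{Nm}f'\in\mathfrak m_L^{qa+B}$. So the norm induces isomorphisms of $\mathbb F_q[P]$-modules
$$\mathfrak m_L^a/\mathfrak m_L^{a+e}\cong\mathfrak m_M^a/\mathfrak m_M^{a+e}\qquad(a\in\mathbb Z,\ 0\le qe\le B).\tag{11}$$

In particular, every $\sigma\notin Q$ has break $b$ on $L$. The ramification filtration is therefore the same for both values of $\epsilon$:
$$b_j=u_j=b\quad(j<r),\qquad b_j=B,\ \ u_j=u\quad(r\le j<2r).$$
By Theorem A(3), both actions satisfy
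$$\mu_j=p^jb\quad(j<r),\qquad p^i\mu_r\le\mu_{r+i}\le p^iqu\quad(0\le i<r).\tag{12}$$

### A lower bound for $\epsilon=0$

Choose $a<0$, independent of $u$, with $v_M(\varphi)\ge a$ and $qv_M(c(\sigma))\ge a$ for all $\sigma$. By (11), there is $\tilde\varphi\in\mathfrak m_L^a$ with $\mathrm{Nm}\,\tilde\varphi\equiv\varphi\pmod{\mathcal O_M}$.

The element $f=y-\tilde\varphi$ has valuation $-qu$. Again by (11),
$$\mathrm{Nm}(\sigma f-f)\equiv c(\sigma)^q-(\sigma\varphi-\varphi)=c(\sigma)\pmod{\mathcal O_M}.$$
So (10) gives $\Delta(f)\ge-(p-1)b$. Since $v_p(qu)=r$, we conclude that
$$\mu_r\ge qu-(p-1)b\qquad(\epsilon=0).\tag{13}$$

### An upper bound for $\epsilon=1$

Consider the element
$$\Psi=\sum_{\alpha\in\mathbb F_q^*}\alpha^{-1}[(\alpha,0)]\in\mathbb F_q[P].$$
On $M$ it acts by
$$\Psi w^m=\sum_{l\ge0}\binom{-m/b}{l}w^{m+lb}\sum_{\alpha\in\mathbb F_q^*}\alpha^{pl-1}.$$
The inner sum vanishes for $0\le l<q/p$, because $q>2$. So $\Psi$ raises valuations on $M$ by at least $p^{r-1}b$. By (11), the same holds on $L$. The coefficients of $\Psi$ sum to zero, so we also have $v_L(\Psi f)\ge\Delta(f)$. Consequently
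$$v_L(\Psi^pf)\ge\Delta(f)+(p-1)p^{r-1}b\qquad(f\in L).\tag{14}$$

On the other hand,
$$\Psi^p=\sum_{\beta\in\mathbb F_q^*}\beta^{-1}[(0,\beta)].$$
This lies in the augmentation ideal of $Q$, so it raises valuations on $L$ by at least $B$. It also satisfies $\Psi^py=-1$.

Expand $y=\sum_{m\ge-qu}c_mF_m$ as in Section 2. Some index $m$ with $c_m\ne0$ must have $v_L(\Psi^pF_m)\le0$. For this index, $m\le-B$.

Suppose $q\nmid m$. Then Lemma 2 and (12) give $m\ge\Delta(y)-p^{r-1}b$. But $\Delta(y)=q\min_\sigma v_M(c(\sigma))$ is independent of $u$, so this is impossible for large $u$.

Hence $q\mid m$, and $\Delta(F_m)\ge-qu+\mu_r$. Applying (14) to $F_m$ gives
$$\mu_r\le qu-(p-1)p^{r-1}b\qquad(\epsilon=1).\tag{15}$$

### Conclusion

Among $\mu$ consecutive integers, the number with $p$-adic valuation $j$ differs from $\mu(p-1)/p^{j+1}$ by less than $2$. The two actions have the same different $d$. By Theorem A(1), together with (12), (13) and (15),
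$$h^{\epsilon=0}(d)-h^{\epsilon=1}(d)\ \ge\ \frac{(p-1)^2\,(p^{r-1}-r)}{p^{r+1}}\,b-4r.$$
The right side tends to infinity with $b$.

By Harbater's theorem [Ha], every faithful action of a finite $p$-group on $k[[x]]$ occurs at the unique ramification point of a Galois cover of $\mathbb P^1$ with that group. Let $X_0$ and $X_1$ be such covers for our two actions. By Riemann–Hurwitz they have the same genus, and it is at least $2$ for large $u$. In formula (2) for these two curves, all terms agree except $h(d)$. This proves Theorem C. $\square$
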